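\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\ep{\varepsilon}
\def\pa{\partial}
\def\lr#1{\langle{#1}\rangle}
\def\co{{\mathcal O}}
\def\re{{\mathsf{Re}}\,}
\def\im{{\mathsf{Im}}\,}

\begin{document}

\title[Energy estimates for operators with triple characteristics]{A short proof of the energy estimates for effectively hyperbolic operators with triple characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Nishitani and Petkov on third order operators with triple characteristics on $t=0$. Under their condition (E), such an operator satisfies energy estimates with weight $t^{-N}$ and is strongly hyperbolic. The main step is the positivity of the quantized symmetrizer. We obtain it from the scalar Fefferman--Phong inequality, applied to the discriminant, and the three lines theorem. Neither matrix pseudo-differential operators nor a microlocal partition of unity are needed.
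\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\R^n$ be open and let $G=[0,T]\times X$. We are concerned with a third order differential operator
\[
P=p(t,x,D_t,D_x)+Q(t,x,D_t,D_x),\qquad D_t=-i\pa_t,\quad D_x=-i\pa_x,
\]
with coefficients in $C^\infty(G)$, where $Q$ has order at most $2$. The principal symbol is real and monic in $\tau$, so it can be written as
\begin{equation}\label{eq:p}
p=(\tau+c)^3-a(\tau+c)-b,
\end{equation}
where $c,a,b$ are homogeneous polynomials in $\xi$ of degrees $1,2,3$, depending on $(t,x)$. We suppose that $P$ is hyperbolic in $G$, which means that
\[
\Delta=4a^3-27b^2\geq0.
\]
Triple roots occur where $a=0$. We set $\alpha(x,\xi)=a(0,x,\xi)$.

\begin{defn}
Let $\Omega\subset G$ be relatively open and let $\Omega_1=\Omega\cap\{t_1\leq t<T\}$. The Cauchy problem is \emph{well posed} in $\Omega_1$ if
\begin{itemize}
\item[(i)] for each $f\in C_0^\infty(\Omega_1)$ the equation $Pu=f$ has a solution $u\in C^3(\Omega_1)$ with zero Cauchy data on $t=t_1$;
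\item[(ii)] for each $t_2>t_1$, any $u\in C^3(\Omega_1)$ with zero Cauchy data and with $Pu=0$ for $t\leq t_2$ vanishes for $t\leq t_2$.
\end{itemize}
We call $P$ \emph{strongly hyperbolic} in $G$ if each point of $G$ has a neighborhood $\Omega$ in which this holds for every $Q$ and every plane $t=t_1<T$ meeting $\Omega$.
\end{defn}

Ivrii and Petkov \cite{IP} showed that a strongly hyperbolic operator is \emph{effectively hyperbolic}: the linearization of the Hamilton field of $p$ at any critical point has non-zero real eigenvalues. At a triple root on $t=0$ this amounts to $\pa_ta>0$. The converse, known as Ivrii's conjecture, was established for double characteristics by Iwasaki \cite{Iw} and Nishitani \cite{N1}. For triple characteristics, Ivrii \cite{I} treated symbols with a smooth factorization, and Bernardi, Bove and Petkov \cite{BBP} treated the case $b=\co(t^2)$. Nishitani and Petkov \cite{NP} then introduced the following condition.

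\medskip
(E) Each $(x_0,\xi_0)\in X\times{\mathbb S}^{n-1}$ has a neighborhood in $X\times{\mathbb S}^{n-1}$ on which, for some $\delta>0$ and all small $t\geq0$,
\begin{equation}\label{eq:E}
\Delta\geq\delta\,t\,(t+\alpha)^2 .
\end{equation}

They proved that (E) implies strong hyperbolicity for small $T$, by means of an estimate for
\[
U={}^t(D_t^2u,\lr{D}D_tu,\lr{D}^2u),\qquad \lr{\xi}=(1+|\xi|^2)^{1/2}.
\]
Our purpose is to give a simpler proof of both results (Theorem \ref{thm:main} and Corollary \ref{cor:main}). We obtain the estimate in the form
\begin{equation}\label{eq:main}
\begin{split}
t^{-N+2}e^{-\gamma t}\|U(t)\|^2&+\int_\ep^t\tau^{-N+1}e^{-\gamma\tau}\|U(\tau)\|^2d\tau\\
&\leq C\ep^{-N}e^{-\gamma\ep}\|U(\ep)\|^2+C\int_\ep^t\tau^{-N+1}e^{-\gamma\tau}\|Pu(\tau)\|^2d\tau,
\end{split}
\end{equation}
where the norms are those of $L^2(\R^n)$. This is slightly stronger than \cite[Theorem 4.1]{NP}, which has $\ep^{-N-1}$ in place of $\ep^{-N}$.

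The hypothesis needs a comment. The statement in \cite{NP} displays \eqref{eq:E} only near the points where $\alpha=0$, but the proof uses it on every piece of a partition of unity. Near simple roots it is automatic. Near double roots it cannot be dropped: Example \ref{exa} shows that the estimate is then false, even for effectively hyperbolic operators. We therefore state (E) at all points. Operators with double roots violating (E) are reached neither by the argument of \cite{NP} nor by ours.

The proof in \cite{NP} uses the B\'ezout matrix of $p$ and $\pa_\tau p$ as a symmetrizer. Up to a factor $3$, its quadratic form is
\begin{equation}\label{eq:bez}
(3y_2-ay_0)^2+\big(6ay_1^2+18by_0y_1+2a^2y_0^2\big).
\end{equation}
The difficulty is to keep this form positive after quantization, since the Fefferman--Phong inequality fails for systems \cite{Br}. In \cite{NP} this is done by expanding the Friedrichs symmetrization to third order and examining the entries of the errors. The sequel \cite{NP2} applies the same method to some operators violating (E). Later Nishitani diagonalized the B\'ezout matrix \cite{N2} and proved Ivrii's conjecture in full \cite{N3}. That result is much more general, and its proof needs a calculus with adapted metrics and weights, as well as a propagation theorem for wave front sets.

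Our proof rests on two observations. First, the bracket in \eqref{eq:bez} is non-negative because of the \emph{scalar} inequality $27b^2\leq4a^3$. After adding a multiple of $\lr{\xi}^{4/3}$ to $a$, the Fefferman--Phong inequality turns this into an operator inequality $27B^2\leq4A_0^3$. Thus $B$ is bounded by three factors $A_0^{1/2}$. Interpolation lets us put two of them on one side and one on the other, which is exactly the positivity of the bracket. Second, (E) says that $p$ stays hyperbolic when a small multiple of $t|\xi|^2$ is subtracted from $a$. This margin absorbs the added term for $t\gg\lr{\xi}^{-2/3}$, and for smaller $t$ the added term is a harmless error.

The form \eqref{eq:bez}, the weight $t^{-N}$ and the bounds in Lemma \ref{lem:der} are taken from \cite{NP}. The expansion of $P$ in powers of $D_t+c$ is used in \cite{NP2}, the scale $t\sim\lr{\xi}^{-2/3}$ occurs in \cite{BBP}, and $a$ is increased by a lower order term in \cite{N3}. The interpolation step is an instance of the Heinz--Kato inequality \cite{He,K}, and we include its proof. We have not seen it applied to a symmetrizer before.

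Section 2 contains two elementary lemmas on symbols. In Section 3 we prove the estimate on $\R^n$, allowing pseudo-differential coefficients as in \cite[Section 3]{NP}. In Section 4 we deduce the theorem and prove existence and local uniqueness.

\section{Symbols satisfying the condition (E)}

We first put (E) in a form which extends to all $x\in\R^n$.

\begin{lem}\label{lem:ext}
Assume {\rm(E)} and let $Y\Subset X$ be open. There are $0<T_0\leq\min(T,1)$, $\delta>0$ and a differential operator on $[0,T_0]\times\R^n$, equal to $P$ for $x\in Y$ and with constant coefficients for large $|x|$, whose principal symbol has the form \eqref{eq:p} with
\begin{equation}\label{eq:gap}
a\geq2\delta t|\xi|^2+3|b/2|^{2/3}.
\end{equation}
This symbol and the numbers $T_0,\delta$ do not depend on $Q$.
\end{lem}

\begin{proof}
Take $\psi\in C_0^\infty(X)$ with $0\leq\psi\leq1$ and $\psi=1$ on $Y$. By compactness, \eqref{eq:E} holds with a single constant $\delta_1$ for $x\in{\rm supp}\,\psi$, $|\xi|=1$ and $0\leq t\leq T_0$. Put $\beta=3|b/2|^{2/3}$, so that $\Delta=4(a^3-\beta^3)$. On this set $0\leq\beta\leq a\leq C(t+\alpha)$, hence
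\[
\delta_1t(t+\alpha)^2\leq12a^2(a-\beta)\leq12C^2(t+\alpha)^2(a-\beta).
\]
This gives \eqref{eq:gap} for $x\in{\rm supp}\,\psi$, with some $\delta\leq1/2$. Now replace $c,a,b,Q$ by
\[
\psi c,\qquad\psi^2a+(1-\psi^2)|\xi|^2,\qquad\psi^3b,\qquad\psi Q.
\]
Then $\beta$ becomes $\psi^2\beta$, and \eqref{eq:gap} holds everywhere.
\end{proof}

From now on $S^m$ denotes the symbols in $S^m_{1,0}(\R^n\times\R^n)$ which depend on $t\in[0,T]$ and have seminorms bounded uniformly in $t$. We assume $T\leq1$.

\begin{lem}\label{lem:der}
Let $h,\pa_th\in S^2$ and $b,\pa_tb,\pa_t^2b\in S^3$. Suppose that $h\geq0$ and $|b|\leq h^{3/2}$. Then, wherever $h>0$,
\[
|\pa_xh|+\lr{\xi}|\pa_\xi h|\leq C\sqrt h\,\lr{\xi},\qquad
|\pa_tb|+|\pa_xb|+\lr{\xi}|\pa_\xi b|\leq C\sqrt h\,\lr{\xi}^2 .
\]
\end{lem}

\begin{proof}
Fix a point and put $r=\kappa h\lr{\xi}^{-2}$, where the constant $\kappa>0$ is so small that always $r\leq T/4$. Let $e$ be a unit vector along the $t$ axis or an $x_j$ axis, or a vector of length $\lr{\xi}$ along a $\xi_j$ axis.

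If $e$ is not the $t$ direction, move the point by $\pm\sqrt r\,e$. Taylor's formula and $h\geq0$ give $\sqrt r\,|\pa_eh|\leq Cr\lr{\xi}^2$. This is the first bound (Glaeser's inequality).

For any $e$, move the point by $re$ or $-re$, keeping $t$ in $[0,T]$. At both ends of this segment $h\leq Cr\lr{\xi}^2$, hence $|b|\leq Cr^{3/2}\lr{\xi}^3$. Taylor's formula gives $r|\pa_eb|\leq C(r^{3/2}+r^2)\lr{\xi}^3$, which is the second bound.
\end{proof}

The next example is not used in the proofs. It shows that (E) is needed at the double roots too.

\begin{exa}\label{exa}
Let $n=2$ and
\[
p=(\tau-\xi_1)^2(\tau+2\xi_1)-q\tau,\qquad q=t\xi_2^2+(t-x_1)^2\xi_1^2 .
\]
Here $a=3\xi_1^2+q$ and $b=-2\xi_1^3$, so $\Delta\geq4a^2q\geq0$ for $t\geq0$. The triple roots lie over $t=\xi_1=0$, and near them $\pa_ta>0$ and \eqref{eq:E} holds. The other critical points of $p$ are given by $\tau=\xi_1\neq0$, $\xi_2=0$, $t=x_1$. They are effectively hyperbolic because $\{\tau-\xi_1,t-x_1\}\neq0$.

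Fix $0<\ep<t_0$ and $\varphi\in C_0^\infty(\R^3)$ with $\varphi(0)=1$, and put
\[
u=e^{ik(t+x_1)}\varphi\big(\sqrt k\,(t-t_0,\,x_1-t_0,\,x_2)\big),\qquad k\to\infty.
\]
Since $p$ and $dp$ vanish at $(t,x)=(t_0,t_0,0)$, $(\tau,\xi)=(1,1,0)$, we have $Pu=\co(k^2)$. For $t=t_0$ the right-hand side of \eqref{eq:main} is therefore $\co(k^{5/2})$, while $\|U(t_0)\|^2$ is of size $k^3$. As $U(\ep)=0$ for large $k$, the estimate fails with any power of $\ep$, however small $t_0$ is.
\end{exa}

\section{Positivity of the symmetrizer and energy estimates}

We write $k^w$ for the Weyl quantization of $k$ and put $\Psi^m=\{k^w:k\in S^m\}$. We say that $K\in\Psi^m$ has principal symbol $k\in S^m$ if $K-k^w\in\Psi^{m-1}$. Let $\Lambda=\lr{D}$, $\|u\|_s=\|\Lambda^su\|$ and $H^\infty=\bigcap_sH^s(\R^n)$. Inequalities between operators refer to their quadratic forms on $H^\infty$.

Besides Sobolev continuity and elliptic regularity, we use two facts about scalar symbols \cite[Sections 18.5 and 18.6]{H}. The first is the composition formula
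\begin{equation}\label{eq:weyl}
k_1^wk_2^w-\Big(k_1k_2+\frac1{2i}\{k_1,k_2\}\Big)^w\in\Psi^{m_1+m_2-2},\qquad k_j\in S^{m_j}.
\end{equation}
It shows that the average of a product $k_1^w\cdots k_l^w$ and the reversed product equals $(k_1\cdots k_l)^w$ up to an operator two orders lower. The second is the Fefferman--Phong inequality \cite{FP}:
\begin{equation}\label{eq:FP}
0\leq k\in S^{2m+2}\quad\Longrightarrow\quad k^w\geq-C\Lambda^{2m}.
\end{equation}
All constants are uniform on bounded sets of symbols.

The following proposition is the key step. It requires only hyperbolicity.

\begin{prop}\label{pro:key}
Let $h_0\in S^2$ and $b\in S^3$ be real with $4h_0^3\geq27b^2$. If $M$ is large enough, then $A_0=h_0^w+M\Lambda^{4/3}$ and $B=b^w$ satisfy
\begin{equation}\label{eq:key}
18|(Bu,v)|\leq2\|A_0u\|^2+6(A_0v,v),\qquad u,v\in H^\infty .
\end{equation}
\end{prop}

\begin{proof}
We may replace $h_0$ by $h_0+\eta\lr{\xi}^2$ and let $\eta\downarrow0$ at the end, since the choice of $M$ below is uniform for $0<\eta\leq1$. Thus we may assume that $h_0$ is uniformly elliptic. Expand
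\[
A_0^3=(h_0^w)^3+MZ_1+M^2Z_2+M^3\Lambda^4 .
\]
By \eqref{eq:weyl}, the operators $4(h_0^w)^3-27B^2$, $Z_1$ and $Z_2$ have, modulo $\Psi^4$, the Weyl symbols
\[
4h_0^3-27b^2,\qquad3h_0^2\lr{\xi}^{4/3},\qquad3h_0\lr{\xi}^{8/3}.
\]
These are non-negative and belong to $S^6$. Hence \eqref{eq:FP} gives
\[
4A_0^3-27B^2\geq\big(4M^3-C(1+M+M^2)\big)\Lambda^4,\qquad A_0\geq M-C,
\]
with $C$ independent of $M$. For large $M$ we conclude that $A_0\geq1$ and $27B^2\leq4A_0^3$. By ellipticity $A_0$ is self-adjoint, and the domain of $A_0^j$ is $H^{2j}$ for $j=1,2,\dots$. Therefore
\begin{equation}\label{eq:disc}
\|Bu\|\leq\frac2{\sqrt{27}}\,\|A_0^{3/2}u\|,\qquad u\in H^\infty .
\end{equation}

Let $u,v$ belong to the spectral subspace of $A_0$ for a bounded interval. This subspace is contained in $H^\infty$. The function
\[
F(\zeta)=\big(BA_0^{1-\zeta}u,\;A_0^{\bar\zeta-1}v\big)
\]
is entire and bounded in the strip $0\leq\re\zeta\leq3/2$. On the line $\re\zeta=3/2$ apply \eqref{eq:disc} directly. On the line $\re\zeta=0$ first move $B$ to the second factor and then apply \eqref{eq:disc}. In both cases
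\[
|F(\zeta)|\leq\frac2{\sqrt{27}}\,\|A_0u\|\,\|A_0^{1/2}v\| .
\]
By the three lines theorem the same bound holds for $F(1)=(Bu,v)$. Since $4\sqrt3\,xy\leq2x^2+6y^2$, this gives \eqref{eq:key}. Finally, the spectral truncations of any $u,v\in H^\infty$ converge in $H^4$, so \eqref{eq:key} holds in general.
\end{proof}

In the rest of this section we consider
\begin{equation}\label{eq:P}
P=L^3-a^wL-b^w+\sum_{j=0}^2R_jL^{2-j},\qquad L=D_t+c^w,\quad R_j\in\Psi^j .
\end{equation}
Here $c,a,b$ are real and depend smoothly on $t\in[0,T]$ with values in $S^1,S^2,S^3$. We assume
\begin{equation}\label{eq:gap2}
a\geq2\delta t\lr{\xi}^2+3|b/2|^{2/3}.
\end{equation}
By \eqref{eq:gap2}, Proposition \ref{pro:key} applies to $h_0=a-2\delta t\lr{\xi}^2$, with $M$ independent of $t$. Fix this $M$, and let $a_0=h_0+M\lr{\xi}^{4/3}\geq0$ be the symbol of $A_0$. Choose $\chi\in C_0^\infty(\R)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[0,M/\delta]$, and set
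\[
\mu=M\lr{\xi}^{4/3}\chi\big(t\lr{\xi}^{2/3}\big),\qquad h=a+\mu,\qquad A=h^w .
\]
Both $\mu$ and $\pa_t\mu$ belong to $S^2$, so Lemma \ref{lem:der} applies to $h$ and $b$ for $t>0$. The choice of $\chi$ gives
\begin{equation}\label{eq:mu}
h-a_0=2\delta t\lr{\xi}^2-M\lr{\xi}^{4/3}(1-\chi)\geq\delta t\lr{\xi}^2,\qquad
0\leq\mu\leq Ct^{-1/2}\lr{\xi}.
\end{equation}
Note that $h-a_0$ and $\mu$ do not depend on $x$.

For $u\in C^\infty((0,T];H^\infty)$ put $u_j=L^ju$ and $w=3u_2-Au$. Following \eqref{eq:bez}, we define the energy
\[
E=E(u)=\|w\|^2+6(Au_1,u_1)+18\re(Bu,u_1)+2\|Au\|^2+\lambda\|u\|_1^2 .
\]
The constant $\lambda>0$ is fixed in the next lemma.

\begin{lem}\label{lem:pos}
If $\lambda$ is large enough, then for $0<t\leq T$ we have
\begin{equation}\label{eq:pos}
\|w\|^2+\|u\|_1^2+t\|u_2\|^2+t\|u_1\|_1^2+t^2\|u\|_2^2\leq CE .
\end{equation}
In particular $t^2\|U\|^2\leq CE\leq C'\|U\|^2$. Moreover,
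\begin{itemize}
\item[\rm(i)] if $K\in\Psi^4$ has a principal symbol $\co(h\lr{\xi}^2)$, then $t|(Ku,u)|\leq C_KE$;
\item[\rm(ii)] if $K\in\Psi^2$ has a principal symbol $\co(\sqrt h\,\lr{\xi})$, then $t\|Ku\|^2\leq C_KE$.
\end{itemize}
\end{lem}

\begin{proof}
From \eqref{eq:key} with $v=u_1$ and from \eqref{eq:mu} we get
\[
E\geq\|w\|^2+6\delta t\|u_1\|_1^2+J,\qquad J=2\big((A^2-A_0^2)u,u\big)+\lambda\|u\|_1^2 .
\]
Modulo $\Psi^2$, the Weyl symbol of $A^2-A_0^2$ is
\[
h^2-a_0^2\geq(h-a_0)h\geq\delta th\lr{\xi}^2 .
\]
By \eqref{eq:FP} we can fix $\lambda$ so that $J\geq\|u\|_1^2$. Let $k\in S^4$ be real with $k=\co(th\lr{\xi}^2)$. Applying \eqref{eq:FP} to $C(h^2-a_0^2)\pm k$, we obtain
\begin{equation}\label{eq:k}
|(k^wu,u)|\leq C_kJ\leq C_kE .
\end{equation}
Since $h\geq\delta t\lr{\xi}^2$, we may take $k=t^2\lr{\xi}^4$, which gives $t^2\|u\|_2^2\leq CE$.

To prove (i), apply \eqref{eq:k} to the real and imaginary parts of the principal symbol of $tK$. The remainder is at most $Ct\|u\|_2\|u\|_1\leq CE$. Assertion (ii) is (i) for $K^*K$. Next, (ii) applies to $K=A$, so $3u_2=w+Au$ satisfies $t\|u_2\|^2\leq CE$. This completes \eqref{eq:pos}. The bounds in terms of $U$ follow because $\|U\|$ is equivalent to $\|u_2\|+\|u_1\|_1+\|u\|_2$.
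\end{proof}

\begin{lem}\label{lem:diff}
There is a constant $N_0$ such that
\[
\Big|\frac{dE}{dt}\Big|\leq N_0t^{-1}E+t\|Pu\|^2,\qquad0<t\leq T .
\]
\end{lem}

\begin{proof}
Write $v'=iLv=\pa_tv+ic^wv$ for functions and $K'=\pa_tK+i[c^w,K]$ for operators. Then $(Kv)'=K'v+Kv'$. Since $c^w$ is symmetric, $\frac d{dt}(v_1,v_2)=(v_1',v_2)+(v_1,v_2')$. With $g=(L^3-AL-B)u$ and $z=2Au_1+3Bu$ we have
\[
u'=iu_1,\qquad3u_1'=i(w+Au),\qquad w'=3ig-A'u+iz .
\]
Differentiate the first four terms of $E$. As $\re(iBu_1,u_1)=0$, the terms not containing $g$, $A'$ or $B'$ add up to
\[
2\re(iz,w)+6\re(z,u_1')+4\re(iAu_1,Au)=\re(4iAu_1-2iz,Au)=6\im(Bu,Au).
\]
Therefore
\begin{equation}\label{eq:id}
\begin{split}
\frac{dE}{dt}={}&6\re(ig,w)-2\re(A'u,w)+6(A'u_1,u_1)+\lambda\frac d{dt}\|u\|_1^2\\
&+18\re(B'u,u_1)+4\re(AA'u,u)-3i([A,B]u,u).
\end{split}
\end{equation}

We have $g=Pu-\mu^wu_1-\sum_jR_jL^{2-j}u$. By \eqref{eq:mu} and \eqref{eq:pos},
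\[
\|g\|\leq\|Pu\|+Ct^{-1/2}\|u_1\|_1+C\|U\|\leq\|Pu\|+Ct^{-1}E^{1/2}.
\]
So the first term of \eqref{eq:id} is bounded in modulus by $t\|Pu\|^2+Ct^{-1}E$. Since $A'\in\Psi^2$, the next three terms are bounded by
\[
C\big(\|u\|_2\|w\|+\|u_1\|_1^2+\|U\|\,\|u\|_1\big)\leq Ct^{-1}E .
\]

For the second line of \eqref{eq:id} we use Lemma \ref{lem:der}. The operator $\Lambda^{-1}B'\in\Psi^2$ has principal symbol $\lr{\xi}^{-1}(\pa_tb+\{c,b\})=\co(\sqrt h\,\lr{\xi})$. By Lemma \ref{lem:pos}(ii),
\[
|(B'u,u_1)|\leq\|\Lambda^{-1}B'u\|\,\|u_1\|_1\leq Ct^{-1}E .
\]
The operators $AA'$ and $i[A,B]$ belong to $\Psi^4$, and their principal symbols $h(\pa_th+\{c,h\})$ and $\{h,b\}$ are $\co(h\lr{\xi}^2)$. By Lemma \ref{lem:pos}(i), the last two terms are also bounded by $Ct^{-1}E$.
\end{proof}

For the Cauchy problem we need the same inequality in every Sobolev space, with the same $N_0$.

\begin{prop}\label{pro:energy}
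Let $P$ satisfy \eqref{eq:P} and \eqref{eq:gap2}. For each $s\in\R$ there is $C_s\geq0$ such that $E_s=E(\Lambda^su)$ satisfies
\begin{equation}\label{eq:Es}
\Big|\frac{dE_s}{dt}\Big|\leq(N_0t^{-1}+C_s)E_s+2t\|Pu\|_s^2 .
\end{equation}
Consequently \eqref{eq:main} holds with $H^s$ norms for all $N\geq N_0+C_s+1$, $\gamma\geq0$ and $0<\ep<t\leq T$.
\end{prop}

\begin{proof}
For $s=0$, \eqref{eq:Es} is contained in Lemma \ref{lem:diff}. In general $\Lambda^sL\Lambda^{-s}=L+Z$ with $Z\in\Psi^0$ smooth in $t$, and commutation with $L$ does not raise orders. Hence
\[
\Lambda^sP\Lambda^{-s}-P=K_0L^2+K_1L+K_2,\qquad K_j\in\Psi^j,
\]
where $K_2=-a^wZ-[\Lambda^s,B]\Lambda^{-s}$ modulo $\Psi^1$. By Lemma \ref{lem:der} and $0\leq a\leq h$, the principal symbol of $K_2$ is $\co(\sqrt h\,\lr{\xi})$. Lemma \ref{lem:pos}, applied to $\Lambda^su$, now gives
\[
t\|P\Lambda^su\|^2\leq2t\|Pu\|_s^2+C_sE_s ,
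\]
and \eqref{eq:Es} follows from Lemma \ref{lem:diff}.

For $N\geq N_0+C_s+1$ and $t\leq1$, we deduce
\[
\frac d{dt}\big(t^{-N}e^{-\gamma t}E_s\big)+t^{-N-1}e^{-\gamma t}E_s\leq2t^{-N+1}e^{-\gamma t}\|Pu\|_s^2 .
\]
It remains to integrate from $\ep$ to $t$ and use $t^2\|U\|_s^2\leq CE_s\leq C'\|U\|_s^2$.
\end{proof}

\section{Local estimates and the Cauchy problem}

We return to the differential operator of Section 1.

\begin{thm}\label{thm:main}
Assume {\rm(E)} and let $Y\Subset X$ be open. There is $T_0>0$, depending only on $p$ and $Y$, with the following property. For any lower order term $Q$ there are $N\in{\mathbb N}$ and $C>0$ such that \eqref{eq:main} holds for all $\gamma\geq0$, all $0<\ep<t\leq T_0$ and all $u\in C^\infty([0,T_0]\times\R^n)$ supported in $[0,T_0]\times Y$.
\end{thm}

\begin{proof}
Replace $P$ by the extension given in Lemma \ref{lem:ext}; this does not change $Pu$. Replacing $a$ by $a+1$ turns \eqref{eq:gap} into \eqref{eq:gap2}. The difference $P-(L^3-a^wL-b^w)$ is a differential operator of order at most $2$, so it can be written as $\sum_jR_jL^{2-j}$ with $R_j\in\Psi^j$. Thus Proposition \ref{pro:energy} applies, and we take $s=0$.
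\end{proof}

\begin{cor}\label{cor:main}
With the same hypotheses and notation, $P$ is strongly hyperbolic in $[0,T_0]\times Y$.
\end{cor}

\begin{proof}
We keep the extended operator $P$. Its formal adjoint $P^*$ has the same principal symbol, so Proposition \ref{pro:energy} applies to both. Choose $\sigma>0$ so that the roots of $p$ satisfy $|\tau|\leq\sigma|\xi|$. By \eqref{eq:gap}, $P$ and $P^*$ are uniformly strictly hyperbolic on $[\ep,T_0]\times\R^n$ for each $\ep>0$. The classical theory \cite[Section 23.2]{H} therefore applies there: the forward and backward Cauchy problems with smooth compactly supported data and right-hand side have smooth solutions, whose supports spread with speed at most $\sigma$.

\smallskip
\emph{Existence.} Only the initial time $t_1=0$ needs a proof. Let $f\in C_0^\infty([0,T_0]\times\R^n)$. The equation and the Cauchy data determine all the derivatives $\pa_t^ju(0,\cdot)$. By Borel's lemma there is $u^0\in C_0^\infty([0,T_0]\times\R^n)$ with the given data such that $f^0=f-Pu^0$ vanishes to infinite order at $t=0$.

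Take $\theta\in C^\infty(\R)$ with $\theta(t)=0$ for $t\leq1$ and $\theta(t)=1$ for $t\geq2$. Let $u^\ep$ be the solution of $Pu^\ep=\theta(t/\ep)f^0$ which vanishes for $t\leq\ep$. For $\ep<\ep'$ and any $s$, Proposition \ref{pro:energy} with $\gamma=0$ and a large $N\geq2$ gives
\[
\sup_t\|U^\ep(t)-U^{\ep'}(t)\|_s^2\leq C\int_0^{2\ep'}\tau^{-N+1}\|f^0(\tau)\|_s^2\,d\tau .
\]
The right-hand side tends to $0$ with $\ep'$. So $u^\ep$ converges in $C^2([0,T_0];H^\infty)$ to a solution of $Pv=f^0$ with zero Cauchy data. The equation shows that $v$ is smooth, and $u=u^0+v$ solves the problem.

\smallskip
\emph{Uniqueness.} We use Holmgren's duality argument. Let $0\leq t_1<t_2\leq T_0$ and
\[
\Gamma=\{(t,x):\ t_1\leq t<t_2,\ \ |x-x_0|+\sigma t<\rho\}.
\]
Suppose that $u\in C^3(\Gamma)$ satisfies $Pu=0$ and has zero Cauchy data on $t=t_1$. Given a test function $\varphi$ supported in the interior of $\Gamma$, solve $P^*v=\varphi$ for $t>0$ with $v=0$ near $t=t_2$. The part of the support of $v$ in $t_1<t<t_2$ lies in a compact subset of $\Gamma$.

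We claim that the derivatives of $v$ of order at most $2$ remain bounded as $t\downarrow t_1$. This is clear if $t_1>0$, so let $t_1=0$. Put $V={}^t(D_t^2v,\Lambda D_tv,\Lambda^2v)$. For small $t$ we have $P^*v=0$, and \eqref{eq:Es}, integrated backwards, gives $E_s(t)=\co(t^{-N_0})$. Hence
\[
\|V(t)\|_s=\co(t^{-\nu})\quad\text{for every }s,
\]
where $\nu$ is independent of $s$ and may be taken in $\frac12+{\mathbb N}$. The equation also gives $\|\pa_tV\|_s\leq C\|V\|_{s+1}$. Integrating in $t$, we may replace $\nu$ by $\max(\nu-1,0)$. After finitely many steps $\|V(t)\|_s$ is bounded for every $s$, and the claim follows from Sobolev's embedding.

Now integrate $u\,\overline{P^*v}$ by parts over $t>t_1+\ep$. The boundary terms involve derivatives of $u$ and $v$ of order at most $2$. They tend to $0$ with $\ep$, because those of $u$ vanish on $t=t_1$. Thus $\int u\bar\varphi\,dt\,dx=0$, and $u=0$ in $\Gamma$.

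\smallskip
Finally, given $(t_0,x_0)\in[0,T_0]\times Y$, take
\[
\Omega=\{0\leq t\leq T_0,\ \ |t-t_0|<r,\ \ |x-x_0|<\sigma(t_0+r-t)\}
\]
with $r$ so small that $\Omega\subset[0,T_0]\times Y$. This set does not depend on $Q$, and on it the extended operator equals the original one. If the plane $t=t_1$ meets $\Omega$, then $\Omega\cap\{t_1\leq t<t_2\}$ is a set of the form $\Gamma$. Hence the Cauchy problem is well posed in $\Omega\cap\{t_1\leq t<T_0\}$.
\end{proof}

\end{document}
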